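# A short proof of the degrees of freedom of full-duplex cellular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Chae and Lim determined the sum degrees of freedom (DoF) of a cell with a full-duplex multiantenna base station. We give an elementary, self-contained proof without asymptotic interference alignment. By waiting for suitable channel states, the nodes make the user-to-user channel essentially constant over a frame of fixed length. Uplink users then send polynomials, which downlink users cancel by a finite difference. The converse rests on one entropy lemma. The same argument gives the whole DoF region, for both half-duplex and full-duplex users.

## 1. Model and results

A base station (BS) has $M_1$ transmit and $M_2$ receive antennas. It sends independent messages to $N_1$ downlink users and receives independent messages from $N_2$ uplink users. Users have single antennas, and $M_1,M_2,N_1,N_2\ge1$. With index $0$ for the BS, the outputs in slot $t$ are

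$$
y_0(t)=\sum_{j=1}^{N_2} f_j(t)x_j(t)+z_0(t),\qquad
y_i(t)=g_i(t)x_0(t)+\sum_{j:(i,j)\in\mathcal I}h_{ij}(t)x_j(t)+z_i(t).
$$

Here $1\le i\le N_1$, the $f_j(t)\in\mathbb R^{M_2}$ are columns, and the $g_i(t)\in\mathbb R^{M_1}$ are rows. The noise samples are independent standard Gaussians. Each transmitter obeys $\mathbb E\|x(t)\|^2\le P$. The two models of [1] are as follows.

* **Half-duplex users.** The set $\mathcal I$ contains all pairs $(i,j)$.
* **Full-duplex users.** Here $N_1=N_2=N$, uplink user $i$ and downlink user $i$ are the same node, and $\mathcal I=\{(i,j):i\ne j\}$.

A node may use its past outputs when encoding and its own messages when decoding.

The *state* of a slot is its list of channel coefficients. States are known to all nodes. The coefficients are i.i.d., across links and time, with a continuous law. The converse uses the condition $\mathbb E\log(1+|h|)<\infty$ on this law. This condition is implicit in [1], since without it a single link has infinite capacity.

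Put $L=\frac12\log P$. The *DoF region* is the set of limits of $R(P)/L$ as $P\to\infty$, where $R(P)$ is a rate tuple achievable with vanishing error probability at power $P$. It is closed, by a diagonal argument. Write $d_i$ for its downlink coordinates and $u_j$ for its uplink coordinates.

**Theorem.** In both models, the DoF region is given by

$$
0\le d_i,u_j\le1,\qquad \sum_i d_i\le M_1,\qquad \sum_j u_j\le M_2,\qquad d_i+u_j\le1\ \text{ for }(i,j)\in\mathcal I. \tag{1}
$$

**Corollary** (Theorems 1 and 2 of [1]). With half-duplex users, the sum DoF is

$$
\min\{M_1+M_2,\ \max(N_1,N_2),\ \max(\alpha_1,\alpha_2)\}, \tag{2}
$$

where

$$
\alpha_1=M_1+\frac{N_2(N_1-M_1)}{N_1},\qquad \alpha_2=M_2+\frac{N_1(N_2-M_2)}{N_2}.
$$

With $N\ge2$ full-duplex users, it is $\min(M_1+M_2,N)$.

The condition $N\ge2$ is omitted in [1], but it is necessary. A single full-duplex user has two noninterfering links, and the sum DoF is then $2$.

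## 2. Previous work and what is new

**Known proofs.** The Corollary is due to Jeon, Chae and Lim [1]. Their achievability proof imports a construction of Jeon and Suh [2], based on Cadambe–Jafar asymptotic alignment [3]. Their first converse reduces to a MIMO Z-channel with feedback and averages over subsets of users. Their second uses a two-way channel bound and a three-step reduction to the four-node X network of [4].

Earlier, Sahai, Diggavi and Sabharwal [5] treated full-duplex users with $M_1=M_2$ by ergodic alignment, assuming uniformly distributed phases. The proof in [1], together with its imported results, is the simplest proof of the general theorem that I know. I have not been able to search the later literature.

**What is new.**

1. Asymptotic alignment is replaced by one finite-difference identity and one interpolation lemma, which serves both uplink and downlink. We match slots with nearly *equal* interference matrices, so the fading law needs no symmetry.
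2. The network reductions are replaced by one entropy lemma, which covers both models and includes feedback.
3. The proof gives the full region (1). The scheme uses only present and past states, while the converse allows all states to be known in advance.

**Borrowed ideas.** Quantizing states and waiting for them comes from ergodic alignment [6]. Blind alignment [7] exploits interfering links that stay constant while desired links vary. I recall this being applied to full-duplex cells with reconfigurable antennas in [8]. Identity (4) is the one behind Reed–Solomon duality, the array in Lemma 1 is McNaughton's wrap-around schedule [9], and the codebook is Gilbert's greedy packing. Reconstructing one receiver's signal from another's is a standard converse idea; see, for example, [10].

No result of these papers is assumed below.

## 3. Achievability

The idea is visible when $M_1=M_2=1$ and $N_1=N_2=2$. Take two slots with the same coefficients $h_{ij}$. Each uplink user sends one symbol twice, so the BS gets two equations in two unknowns. Each downlink user subtracts its two outputs, which removes all interference. The BS chooses its two inputs so that these differences are the two downlink symbols. Thus four symbols are delivered in two slots.

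In general, it suffices to achieve the rational points of (1). Fix one, and choose $T$ so that all $a_i=Td_i$ and $b_j=Tu_j$ are integers. Then

$$
a_i,b_j\le T,\qquad \sum_i a_i\le M_1T,\qquad \sum_j b_j\le M_2T,\qquad a_i+b_j\le T\ \text{ for }(i,j)\in\mathcal I. \tag{3}
$$

**Lemma 1.** Let $b_1,\dots,b_N\in\{0,\dots,T\}$ have sum at most $MT$. Let the vectors $f_j(\tau)\in\mathbb R^M$ have independent, continuously distributed entries. Then, almost surely, the linear map

$$
(p_1,\dots,p_N)\longmapsto\Big(\sum_j f_j(\tau)p_j(\tau)\Big)_{\tau=1}^T
$$

is injective on tuples of real polynomials with $\deg p_j<b_j$. (If $b_j=0$, then $p_j=0$.)

*Proof.* The minors of the map are polynomials in the entries of the $f_j(\tau)$. A nonzero polynomial in independent continuous variables is almost surely nonzero. So it suffices to find one choice of vectors for which the map is injective.

Fill an $M\times T$ array row by row with $b_1$ copies of $1$, then $b_2$ copies of $2$, and so on. Since $b_j\le T$, the copies of $j$ lie in distinct columns. Let entry $r$ of $f_j(\tau)$ be $1$ if cell $(r,\tau)$ contains $j$, and $0$ otherwise. The output then lists the values of each $p_j$ at $b_j$ distinct points, and these determine $p_j$. ∎

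### Step 1. A noiseless frame

A *frame* is a list of $T$ states, indexed by $\tau=1,\dots,T$, that share the same coefficients $h_{ij}$. Draw a random frame by choosing all $h_{ij}$ and all entries of the $f_j(\tau)$ and $g_i(\tau)$ independently from the fading law. Suppose for now that the channel follows this frame and has no noise.

*Uplink.* User $j$ takes its $b_j$ real data symbols as the coefficients of a polynomial $p_j$ of degree less than $b_j$. It sends $p_j(1),\dots,p_j(T)$. By Lemma 1, the matrix $A$ taking the uplink symbols to the BS outputs is almost surely injective. The BS recovers the symbols by applying $A^+=(A^{\mathsf T}A)^{-1}A^{\mathsf T}$.

*Downlink.* Put $w_\tau=(-1)^\tau\binom{T-1}{\tau-1}$. The $(T-1)$-st finite difference annihilates every polynomial $p$ of degree at most $T-2$. That is,

$$
\sum_{\tau=1}^T w_\tau p(\tau)=0. \tag{4}
$$

User $i$ computes $\sum_\tau w_\tau\tau^k y_i(\tau)$ for $0\le k<a_i$. If $(i,j)\in\mathcal I$, then $h_{ij}\tau^kp_j(\tau)$ has degree at most $a_i+b_j-2\le T-2$ in $\tau$. So all interference cancels, and user $i$ obtains

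$$
\sum_\tau w_\tau\tau^k g_i(\tau)x_0(\tau),\qquad 0\le k<a_i. \tag{5}
$$

Let $B$ be the matrix taking $(x_0(\tau))_\tau$ to all the numbers (5). Its transpose takes the coefficients of polynomials $q_i$, with $\deg q_i<a_i$, to

$$
\Big(w_\tau\sum_i g_i(\tau)^{\mathsf T}q_i(\tau)\Big)_{\tau=1}^T.
$$

Since $w_\tau\ne0$, Lemma 1 shows that $B^{\mathsf T}$ is almost surely injective. The BS applies $B^+=B^{\mathsf T}(BB^{\mathsf T})^{-1}$ to its vector of downlink symbols and sends the result. The numbers (5) are then exactly those symbols.

So almost every frame delivers $a_i$ symbols to downlink user $i$ and $b_j$ symbols from uplink user $j$.

### Step 2. Waiting for the frames

Let $\mu$ be the law of a true channel state. The key observation is that **each single state of a random frame also has law $\mu$**. We can therefore plan frames in advance and let the channel supply their states in any order.

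Fix $0<\varepsilon<1/2$. Call a frame *good* if $A^+$ and $B^+$ exist, and their entries and all the frame's coefficients are at most $K$ in absolute value. Choose $K$ so that a random frame is good with probability at least $1-\varepsilon$. This choice does not involve $P$.

Now fix $P$, and partition the state space into a grid of cubes of side $P^{-1/2}$. For block length $n$, draw a *plan*, known to all nodes, consisting of

$$
m=\lfloor(1-2\varepsilon)n/T\rfloor
$$

independent frames, each conditioned to be good. Each transmitter computes its inputs for all $mT$ planned slots as in Step 1. The nodes then follow this rule:

> When the true state falls in a cube $Q$, carry out the first unused planned slot whose state lies in $Q$. If there is none, stay silent.

Only finitely many cubes can contain a state of a good frame. Those with $\mu(Q)=0$ almost surely contain no planned state. For each remaining cube, the law of large numbers gives two limits in probability as $n\to\infty$:

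* the number of true states in $Q$, divided by $n$, tends to $\mu(Q)$;
* the number of planned states in $Q$, divided by $n$, tends to a limit at most $\frac{1-2\varepsilon}{1-\varepsilon}\mu(Q)<\mu(Q)$.

The second bound holds because conditioning on goodness multiplies probabilities by at most $1/(1-\varepsilon)$.

Hence the whole plan is carried out with probability tending to $1$. For each $n$, fix a plan whose probability of completion is at least the average.

### Step 3. Noise and rounding errors

The positive constants $\gamma$ and $C$ below do not depend on $P$ or $n$.

Restrict all data symbols to $[-\gamma\sqrt P,\gamma\sqrt P]$. The encoding matrices have bounded entries, so for small enough $\gamma$ every input has norm at most $\sqrt P$. True and planned coefficients differ by at most $P^{-1/2}$. Each received sample therefore differs from its value in Step 1 by at most $M_1+N_2+|z|$, where $z$ is its noise. The receivers apply the planned decoding matrices, which also have bounded entries.

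A *stream* is the vector $s\in\mathbb R^m$ formed by one symbol position across the $m$ frames. By the law of large numbers, the absolute values of all noise samples sum to at most $(M_2+N_1)n$ with probability tending to $1$. So, for a suitable $C$, with probability tending to $1$ every stream and its estimate $\hat s$ satisfy

$$
\|\hat s-s\|_1\le Cm. \tag{6}
$$

As the codebook for each stream, take a maximal subset of $[-\gamma\sqrt P,\gamma\sqrt P]^m$ with pairwise $\ell_1$-distances greater than $2Cm$. Under (6), nearest-neighbour decoding is correct. By maximality, the $\ell_1$-balls of radius $2Cm$ about the codewords cover the cube. Each has volume $(4Cm)^m/m!\le(4eC)^m$. So there are at least

$$
\big(\gamma\sqrt P/(2eC)\big)^m
$$

codewords, and each stream carries $L-O(1)$ bits per frame.

Letting $n\to\infty$ and then $P\to\infty$ gives $(1-2\varepsilon)/T$ DoF per stream. The users have $Td_i$ and $Tu_j$ streams, so letting $\varepsilon\to0$ achieves the chosen point of (1). ∎

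## 4. Converse

Take $P\ge1$ and a sequence of codes with vanishing error probability. **All entropies and mutual informations are conditioned on the entire state sequence.** Terms $o(n)$ refer to $n\to\infty$ at fixed $P$. Terms $O(1)$ and $o(L)$ refer to $P\to\infty$ and are uniform over codes and slots.

Let $W$ be the set of all messages, and let $Y(t)$ be the list of all outputs in slot $t$. Superscripts denote time prefixes. For $V\subseteq W$, write $R_V$ for its total rate and $V^c$ for the other messages. Given the states, each input in slot $t$ is determined by its sender's messages and $Y^{t-1}$.

### Two standard estimates

Let $y$ be the outputs of any set of receive antennas, and let $\mathsf h$ denote differential entropy. Given $W$ and $Y^{t-1}$, the vector $y(t)$ is a known shift of standard Gaussian noise, which has positive entropy. Hence $\mathsf h(y^n\mid W)\ge0$ by the chain rule. If $V$ can be decoded from $y^n$ and $V^c$, Fano's inequality therefore gives

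$$
nR_V\le I(V;y^n\mid V^c)+o(n)\le \mathsf h(y^n\mid V^c)+o(n). \tag{7}
$$

Next, let $v$ be a real random variable and let $\rho>0$ be a function of the states. Scaling and the Gaussian maximum-entropy bound give

$$
\mathsf h(v)\le\mathbb E\log\rho+\tfrac12\log\big(2\pi e\,\mathbb E[(v/\rho)^2]\big). \tag{8}
$$

If $v$ is one received sample and $c$ is its row of channel coefficients, take $\rho=(1+\|c\|)\sqrt P$. Then $\mathbb E[(v/\rho)^2]\le N_2+2$, so $\mathsf h(v)\le L+O(1)$. Thus, for any $k$ receive antennas,

$$
\mathsf h(y^n)\le n\big(kL+O(1)\big). \tag{9}
$$

These upper and lower bounds also show that the output entropies below are finite.

### The entropy lemma

The lemma says that (7) essentially holds even at antennas that are not required to decode $V$.

**Lemma 2.** Let $V$ be the set of messages of one transmitter, which has $k$ antennas. Let $y$ be the outputs of $k$ receive antennas such that the $k\times k$ channel matrix from this transmitter to them is almost surely invertible. Then

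$$
nR_V\le \mathsf h(y^n\mid V^c)+n\,o(L)+o(n).
$$

*Proof.* Apply (7) to the full output $Y$. Use the chain rule slot by slot and drop some conditioning, to get

$$
nR_V\le \mathsf h(y^n\mid V^c)+\sum_{t=1}^n\sum_{y'}\mathsf h\big(y'(t)\mid y(t),Y^{t-1},V^c\big)+o(n),
$$

where $y'$ runs over the remaining receive antennas. It suffices to bound each summand by $o(L)$.

The conditioning determines all inputs in slot $t$ except the input $x$ of our transmitter. After the known inputs are removed, $y(t)$ and $y'(t)$ become $Jx+z$ and $cx+z'$. Here $J$ is the invertible channel matrix and $c$ is a row, possibly zero. Define $v$ and $\rho$ as follows.

* If $\|cJ^{-1}\|\le L$, put $v=(cx+z')-cJ^{-1}(Jx+z)=z'-cJ^{-1}z$ and $\rho=1+L$.
* Otherwise, put $v=cx+z'$ and $\rho=(1+\|c\|)\sqrt P$.

In both cases $v$ differs from $y'(t)$ by a function of the conditioning, so the summand is at most $\mathsf h(v)$. The noise in slot $t$ is independent of $x$ and the states, so

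$$
\mathbb E[(v/\rho)^2]\le1+\mathbb E\|x\|^2/P\le2.
$$

By (8),

$$
\mathsf h(v)\le\log(1+L)+L\Pr\big(\|cJ^{-1}\|>L\big)+O(1).
$$

This is $o(L)$, because $\|cJ^{-1}\|$ is almost surely finite and its law does not depend on $P$, the slot or the code. ∎

### Proof of the inequalities (1)

*Receiver bounds.* Inequalities (7) and (9) give $d_i\le1$ and $\sum_j u_j\le M_2$.

*Transmitter bounds.* Apply Lemma 2 and (9) to uplink user $j$ and one BS receive antenna. This gives $u_j\le1$. If $N_1\ge M_1$, apply them to the BS and any $M_1$ downlink users, to get $\sum_i d_i\le M_1$. If $N_1<M_1$, this bound already follows from $d_i\le1$.

*Pair bounds.* Let $(i,j)\in\mathcal I$. Write $W_i^{\rm d},W_j^{\rm u}$ for the two messages and $\Omega$ for all the others. Downlink user $i$ decodes without being given $W_j^{\rm u}$, so Fano's inequality yields

$$
nR_i^{\rm d}\le I(W_i^{\rm d};y_i^n\mid\Omega)+o(n)\le \mathsf h(y_i^n)-\mathsf h(y_i^n\mid W_i^{\rm d},\Omega)+o(n).
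$$

Since $h_{ij}\ne0$ almost surely, Lemma 2 yields

$$
nR_j^{\rm u}\le \mathsf h(y_i^n\mid W_i^{\rm d},\Omega)+n\,o(L)+o(n).
$$

Adding these and using (9) gives $d_i+u_j\le1$. This completes the proof of the Theorem. ∎

The proof also applies if power is constrained only on average over the block: when summing (8) over slots, use concavity of the logarithm.

## 5. Proof of the Corollary

**Half-duplex users.** Put $D=\sum_i d_i$ and $U=\sum_j u_j$. Averaging the pair bounds in (1) shows that

$$
0\le D\le M_1,\qquad 0\le U\le M_2,\qquad \frac D{N_1}+\frac U{N_2}\le1. \tag{10}
$$

Conversely, every such $(D,U)$ comes from the point $d_i=D/N_1$, $u_j=U/N_2$ of (1). So we must maximize $D+U$ subject to (10). This problem and formula (2) are both symmetric in the indices $1$ and $2$, so assume $N_1\ge N_2$.

We have $D+U\le D+N_2(1-D/N_1)$. The right side is nondecreasing in $D$, and $D\le\min(N_1,M_1)$. Hence

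$$
D+U\le\min\{M_1+M_2,\ N_1,\ \alpha_1\}. \tag{11}
$$

Equality holds at $(N_1,0)$ if $M_1\ge N_1$, and at $(M_1,\min\{M_2,\alpha_1-M_1\})$ otherwise.

To identify (11) with (2), put $\sigma=M_1/N_1+M_2/N_2-1$. Then

$$
\alpha_1=M_1+M_2-N_2\sigma,\qquad \alpha_2=M_1+M_2-N_1\sigma.
$$

If $\sigma\ge0$, then $\alpha_1\ge\alpha_2$. If $\sigma<0$, both exceed $M_1+M_2$. In either case, replacing $\alpha_1$ by $\max(\alpha_1,\alpha_2)$ leaves the minimum in (11) unchanged. This proves (2).

**Full-duplex users.** For $N\ge2$, sum the bounds $d_i+u_{i+1}\le1$, with indices taken modulo $N$. This gives $D+U\le N$. So the possible pairs $(D,U)$ are again those in (10), now with $N_1=N_2=N$. The maximum of $D+U$ is $\min(M_1+M_2,N)$. ∎

## References

References [7]–[10] are cited from memory, for credit only.

1. S.-W. Jeon, S. H. Chae and S. H. Lim, "Degrees of freedom of full-duplex multiantenna cellular networks," arXiv, January 2015.
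2. S.-W. Jeon and C. Suh, "Degrees of freedom of uplink–downlink multiantenna cellular networks," arXiv, April 2014.
3. V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory* 54 (2008).
4. V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory* 55 (2009).
5. A. Sahai, S. Diggavi and A. Sabharwal, "On degrees-of-freedom of full-duplex uplink/downlink channel," *Proc. IEEE Information Theory Workshop*, 2013.
6. B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory* 58 (2012).
7. S. A. Jafar, "Blind interference alignment," *IEEE J. Sel. Topics Signal Process.* 6 (2012).
8. M. Yang, S.-W. Jeon and D. K. Kim, "Degrees of freedom of full-duplex cellular networks with reconfigurable antennas at base station," *IEEE Trans. Wireless Commun.* 16 (2017).
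9. R. McNaughton, "Scheduling with deadlines and loss functions," *Management Science* 6 (1959).
10. S. A. Jafar and M. J. Fakhereddin, "Degrees of freedom for the MIMO interference channel," *IEEE Trans. Inf. Theory* 53 (2007).
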